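# Complete Helicity Structure of $e^+e^-\to W^+W^-$ and the Strong $W_L^+W_L^-$ Form Factor from Lepton Momenta Alone

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

When both $W$'s in $e^+e^-\to W^+W^-$ decay leptonically, the lepton energies measure nine angle-integrated helicity cross sections, and the $W$ direction is known only up to a twofold ambiguity. We determine exactly what the full lepton momenta measure. For on-shell $W$'s, the 81 functions of the production direction that form the spin density matrix are fixed up to 25 real constants, which we exhibit. One of them shifts the forward-backward asymmetry of $W_L^+W_L^-$ pairs. Every moment independent of these constants is the mean of a lepton observable with finite variance. We then prove that positivity removes all 25 constants in the standard model with an arbitrary final state interaction in the $W_L^+W_L^-$ channel: for any beam polarization, no other density matrix gives the same lepton distribution. As an application, we obtain the modulus and phase of the $p$-wave form factor $\Omega(s)$ from leptons alone, independently of the other $s$-channel amplitudes.

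---

The spin state of the $W$ pair in $e^+e^-\to W^+W^-$ is described, for each direction $\mathbf n$ of the $W^-$, by the positive $9\times9$ matrix

$$
\rho_{\lambda_-\lambda_+,\lambda'_-\lambda'_+}(\mathbf n)=\sum_{\sigma,\sigma'=L,R}P_{\sigma\sigma'}\,\mathcal M^{\sigma}_{\lambda_-\lambda_+}\mathcal M^{\sigma'*}_{\lambda'_-\lambda'_+}. \tag{1}
$$

Here $\mathcal M^{L,R}$ are the helicity amplitudes for $e^-_Le^+_R$ and $e^-_Re^+_L$ [1], and the positive matrix $P$ describes the beams. We normalize the diagonal elements to $d\sigma_{\lambda_-\lambda_+}/d^2n$, and write $C=\cos\Theta$, $S=\sin\Theta$ for the production angle.

Werthenbach and Sehgal [2] showed that the two lepton energies determine the nine integrals $\sigma_{\lambda_-\lambda_+}$, and proposed them as a probe of a strong $W_LW_L$ interaction. Later studies added the lepton angle [3] and an azimuthal correlation [4]. Optimal observables allow a fit of finitely many couplings even with ambiguous kinematics [5]. A model-independent measurement of $\rho(\mathbf n)$ is harder. Hadronic decays without flavour tagging give only part of the matrix, while the twofold ambiguity in leptonic events can fake spin correlations [6].

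The closest result is that of Ai et al. [7], who recognized that the loss of information is governed by the null space of the map from $\rho$ to the visible distribution. For $\tau^+\tau^-\to\pi^+\pi^-\nu\bar\nu$ they found a one-dimensional null space, and used positivity to obtain intervals for entanglement measures. They name $W$ pairs as a further application, without treating them. Here we solve the $W$ problem, prove that the inversion is stable, and find when positivity gives a unique answer. As in Ref. [2], the $W$'s are on shell, the energy is fixed above threshold, and the decays into massless leptons are treated in lowest order.

Let $E$ be the beam energy, $\gamma=E/M_W$, and $\beta$ the $W$ velocity. The lepton four-momenta are $k_\mp=E_\mp(1,\mathbf u_\mp)$. Choose right-handed axes $(\mathbf e_1,\mathbf e_2,\mathbf n)$ in which the electron direction is $\hat{\mathbf p}=C\mathbf n-S\mathbf e_1$. Let $\theta_\mp$ be the rest-frame angle of $\ell^\mp$ to the flight direction of its parent, and let $\phi_\mp$ be the azimuths, both taken about $\mathbf n$. We use

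$$
X_\mp=\cos^2\frac{\theta_\mp}{2}=\frac{2E_\mp-E(1-\beta)}{2E\beta},\qquad
z=e^{i\phi_-}\tan\frac{\theta_-}{2},\qquad y=e^{i\phi_+}\tan\frac{\theta_+}{2}. \tag{2}
$$

Up to an overall phase, the decay amplitudes are $X_-(1,-\sqrt2z,z^2)$ for $\lambda_-=-,0,+$ and $X_+(1,\sqrt2y,y^2)$ for $\lambda_+=+,0,-$. A vector of nine amplitudes thus defines a polynomial, as in Majorana's representation of spin [8]:

$$
\begin{aligned}
A(z,y)={}&\mathcal M_{-+}+\sqrt2(\mathcal M_{-0}\,y-\mathcal M_{0+}z)+\mathcal M_{++}z^2-2\mathcal M_{00}\,zy+\mathcal M_{--}y^2\\
&+\sqrt2\,zy(\mathcal M_{+0}\,z-\mathcal M_{0-}y)+\mathcal M_{+-}z^2y^2 .
\end{aligned} \tag{3}
$$

For any positive $\rho=\sum_k\mathcal M^k\mathcal M^{k\dagger}$, not necessarily of the form (1),

$$
d\sigma=\frac{9B_\ell^2}{16\pi^2}\,\mathcal W\;d^2n\,d\omega_-d\omega_+,\qquad
\mathcal W=X_-^2X_+^2\sum_k|A^k(z,y)|^2, \tag{4}
$$

where $B_\ell$ is the leptonic branching ratio and $d\omega_\mp=(2E_\mp/M_W)^2d^2u_\mp$ are the rest-frame solid angles. The function $\mathcal W$ is linear in $\rho$ and determines it, because the 81 monomials in $z,y,\bar z,\bar y$ are independent.

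The mass-shell conditions read

$$
E_\mp(1\mp\beta\,\mathbf n\cdot\mathbf u_\mp)=M_W^2/2E. \tag{5}
$$

They fix $\mathbf n$ up to the reflection $R$ in the plane of $\mathbf u_-$ and $\mathbf u_+$ [1,9]. We let $R$ act on $\mathbf n$ at fixed $\mathbf u_\mp$. It preserves $E_\mp$ and hence the measure in Eq. (4). Knowing the lepton distribution is therefore equivalent to knowing $\mathcal W+\mathcal W\circ R$. One might expect to lose arbitrary functions of $\mathbf n$, but Appendix A shows otherwise.

**(I)** *Two integrable matrices $\rho(\mathbf n)$ give the same lepton distribution if and only if their functions $\mathcal W$ differ by*

$$
\delta\mathcal W=\mathbf n\cdot(\mathbf k_-\times\mathbf k_+)\;G,\qquad
G=\sum_{a,b=1}^{5}G_{ab}K_-^aK_+^b,\qquad K_\mp=(1,E_\mp,\mathbf k_\mp), \tag{6}
$$

*with 25 real constants $G_{ab}$.*

Under rotations about the beam, the components of $K_\mp$ carry angular momenta $0,0,0,\pm1$. Axial symmetry therefore leaves $9+2=11$ constants. If $\mathcal W$ is also symmetric under reflections in planes containing the beam, only $G\propto\hat{\mathbf p}\cdot(\mathbf k_-\times\mathbf k_+)$ remains.

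To see which matrix elements are affected, note that

$$
\mathbf n\cdot(\mathbf k_-\times\mathbf k_+)=\tfrac14M_W^2\sin\theta_-\sin\theta_+\sin(\phi_+-\phi_-)=M_W^2X_-X_+\,\mathrm{Im}(\bar zy). \tag{7}
$$

At fixed $\mathbf n$, $G/X_-X_+$ has degree at most one in each of $z,\bar z,y,\bar y$. Multiplying it by $\bar zy-z\bar y$ never gives a monomial whose holomorphic part is $1$ or $z^2y^2$. Hence *the rows and columns $(-+)$ and $(+-)$ of $\rho$ are fully determined at every angle.*

The diagonal elements follow by averaging over $\phi_\mp$. Only the part $\mathbf v\cdot(\mathbf k_-\times\mathbf k_+)$ of $G$, with $\mathbf v$ constant, survives this average. It gives a multiple of $(\mathbf v\cdot\mathbf n)\sin^2\theta_-\sin^2\theta_+$, the pattern of two longitudinal $W$'s. Hence *eight of the nine distributions $(d\sigma/d\cos\Theta)_{\lambda_-\lambda_+}$ are fully determined, and the $(00)$ distribution is determined up to a multiple of $\cos\Theta$.* In contrast to the $\tau$ case [7], even the spin-summed angular distribution has a hidden term.

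The remaining quantities can be measured stably. Consider a moment $Q=\int d^2n\,\mathrm{tr}[q(\mathbf n)\rho(\mathbf n)]$ with $q$ square integrable. Appendix B proves the following.

**(II)** *If $Q$ is unchanged by the variations (6), there is a weight $O(k_-,k_+)$, independent of $\rho$, such that for all bounded $\rho$*

$$
\int O\,d\sigma=Q,\qquad \int|O|^2d\sigma\le c\,\sup\|\rho\|\int d^2n\,\|q\|^2 . \tag{8}
$$

*The constant $c$ depends only on $\beta$ and $B_\ell$. For any other $Q$ no such weight exists.*

No derivative of $q$ occurs in the bound. It scales with the width of an angular bin just as it would if $\mathbf n$ were known.

We now use positivity. Call an event coplanar if $\mathbf n$ lies in the lepton plane. By Eq. (7) this means, generically, that $y=tz$ with $t$ real. The two solutions then coincide, so $\mathcal W$ itself is observable.

**(III)** *Fix $\mathbf n$. A positive matrix $\rho$ is the only positive matrix with its values of $\mathcal W$ on coplanar events if and only if no nonzero vector in its range has a polynomial (3) divisible by $y-t_0z$ with $t_0$ non-real.*

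To prove this, write $\rho=\sum_{k=1}^m\mathcal M^k\mathcal M^{k\dagger}$ with independent $\mathcal M^k$. Define a $5\times m$ polynomial matrix $\mathcal A(t)$ by

$$
A^k(z,tz)=\sum_{d=0}^4z^d\mathcal A_{dk}(t). \tag{9}
$$

The condition in (III) says that $\mathcal A(t)$ has rank $m$ for all non-real $t$. It then has rank $m$ for all but finitely many real $t$ as well. Let $\rho'$ be a positive matrix of any rank with the same coplanar distribution, and define $\mathcal A'$ likewise. Comparing coefficients of $z^d\bar z^{d'}$ gives $\mathcal A'\mathcal A'^\dagger=\mathcal A\mathcal A^\dagger$ for real $t$. Apart from the exceptional points, therefore,

$$
\mathcal A'(t)=\mathcal A(t)U(t),\qquad U(t)U(t)^\dagger=1 . \tag{10}
$$

By Cramer's rule $U$ is rational, and the first equation extends to complex $t$. The matrix $U$ has no non-real pole, since $\mathcal A$ has full column rank there. It is bounded on the real axis, so it has no real pole and no pole at infinity. Thus $U$ is constant, and Eq. (10) gives $\rho'=\rho$.

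Conversely, suppose a vector in the range has such a factor. After a unitary mixing of the $\mathcal M^k$ we may take $A^1=(y-t_0z)h(z,y)$. Replacing $t_0$ by $\bar t_0$ changes $\rho$ but preserves $|A^1|$ on all lines $y=tz$ with $t$ real. This completes the proof. The last step is the reflection of zeros familiar from phase-shift analysis [10]. The idea that positivity can single out a state of low rank is known from quantum tomography [11].

The exceptional states do cause ambiguities. For isotropic production with $A=y+iz$ or $A=y-iz$, the two functions $\mathcal W$ differ by a term (6) with $G\propto X_-X_+$. These two orthogonal entangled states, and their separable equal mixture, have identical lepton distributions.

Neutrino exchange excludes this situation. The amplitudes in Appendix C satisfy, for $0<\Theta<\pi$,

$$
\mathcal M^L_{-+}\ne0,\qquad \mathcal M^R_{-+}=0,\qquad \mathcal M^R_{-0}=\mathcal M^R_{0+}\neq0 . \tag{11}
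$$

A vector in the range of (1) has the polynomial $c_LA^L+c_RA^R$. If this vanishes on $y=t_0z$, its constant term gives $c_L=0$, and its linear term gives $c_R(t_0-1)=0$. The condition in (III) holds. Since the variations (6) vanish on coplanar events, we obtain our main result.

**(IV)** *Let the amplitudes satisfy Eq. (11), with any beam polarization. Then any positive integrable $\rho'(\mathbf n)$ with the same lepton distribution equals $\rho(\mathbf n)$ almost everywhere.*

Nothing is assumed about the rank, symmetries or dynamical origin of $\rho'$. Equation (11) does not involve $\mathcal M_{00}$, so it allows any modification of the $W_LW_L$ amplitude, in any number of partial waves. It also allows CP-invariant anomalous $\gamma WW$ and $ZWW$ couplings, provided they do not cancel $\mathcal M^R_{-0}$.

Uniqueness also survives cuts. Suppose that $\rho$ and $\rho'$ are continuous and that their lepton distributions agree on an open set of lepton momenta. Then $\mathcal W=\mathcal W'$ on the accepted coplanar events. If there are any such events for a given $\mathbf n$, they include an open set of $(z,t)$. The polynomial identity extends to all $(z,t)$, and (III) gives $\rho'(\mathbf n)=\rho(\mathbf n)$.

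We turn to the strong final state interaction, taking unpolarized or longitudinally polarized beams, $P=\mathrm{diag}(P_L,P_R)$. Following Refs. [2,4,12], the $p$-wave of the standard model amplitude is multiplied by $\Omega(s)$:

$$
\mathcal M^\sigma_{00}\to\mathcal M^\sigma_{00}+(\Omega-1)\,a_\sigma S,\qquad a_\sigma=\frac34\int_{-1}^1dC\,S\,\mathcal M^\sigma_{00}. \tag{12}
$$

With $\mathcal D_0(X)=6X(1-X)$, orthogonality of the partial waves gives the change in the energy spectrum,

$$
\delta\frac{d\sigma}{dX_-dX_+}=\frac{8\pi}{3}B_\ell^2\,(|\Omega|^2-1)\sum_\sigma P_\sigma a_\sigma^2\;\mathcal D_0(X_-)\mathcal D_0(X_+). \tag{13}
$$

The energies are thus blind to the phase shift. (The large enhancements reported in Ref. [2] were traced in Ref. [4] to a missing factor $\sin\Theta$ in the projection.)

The full momenta retain the phase. No $s$-channel vector exchange contributes to the helicities $(-+)$ and $(+-)$. Neutrino exchange gives $\mathcal M^L_{-+}-\mathcal M^L_{+-}=2\mathcal NS/(xD)$, where $x=\sin^2\theta_W$, $D=1+\beta^2-2\beta C$ and $\mathcal N^2=e^4\beta/64\pi^2s$. Hence

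$$
\Omega(s)=\frac{3x}{8P_L\mathcal Na_L}\int_{-1}^1dC\;D\,\big[\rho_{00,-+}-\rho_{00,+-}\big] \tag{14}
$$

whenever $P_La_L\neq0$. Only the two fully determined columns occur. By (II), *$\mathrm{Re}\,\Omega$ and $\mathrm{Im}\,\Omega$ have unbiased estimators of finite variance built from the lepton momenta alone.* Equation (14) is exact in $\Omega$. It is unaffected by the $e^-_R$ admixture, by changes in the higher $W_LW_L$ partial waves, and by changes in the other six amplitudes with $|\lambda_--\lambda_+|\le1$.

If (12) is the only modification, a simpler weight suffices. Triple products are a standard probe of phases in this reaction [13], and we take $\tau=4\hat{\mathbf p}\cdot(\mathbf k_-\times\mathbf k_+)/M_W^2$. Appendix C gives the weighted energy spectrum

$$
\langle\tau\rangle\frac{d\sigma}{dX_-dX_+}=\frac{16\pi}{3}B_\ell^2\,\mathrm{Im}\,\Omega\sum_\sigma P_\sigma a_\sigma b_\sigma\;(X_+-X_-)\,\mathcal D_0(X_-)\mathcal D_0(X_+), \tag{15}
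$$

with $a_\sigma$ and $b_\sigma$ in closed form. For $\sqrt s=500$ GeV and $x=0.23$, these formulae give $(a_L,a_R,b_L,b_R)\simeq(1.38,\,0.66,\,0.87,\,0.60)\,\mathcal N$, so the two beam helicities add.

To summarize, two charged leptons determine the whole angle-dependent density matrix of the $W$ pair under the conditions (11), and with it the complex form factor of the longitudinal channel. For an arbitrary state they miss at most the 25 constants in Eq. (6). We have not included the $W$ width, radiation or detector resolution, and have not evaluated the constant in Eq. (8). A sensitivity forecast for a particular collider would require these steps.

### APPENDIX A: THE HIDDEN CONSTANTS

The variation (6) is odd under $R$. By the remark after Eq. (7), it comes from a Hermitian matrix. It remains to show that there are no others.

The functions $X_-$, $X_-z$, $X_-\bar z$, $X_-|z|^2$ span the affine functions of the rest-frame lepton direction, that is, the linear forms in the four-vector $k_-$. The same holds for $k_+$. At fixed $\mathbf n$, $\mathcal W$ is therefore a quadratic form in each four-momentum, and

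$$
\mathcal W=E_-^2E_+^2\,f(\mathbf n;\mathbf u_-,\mathbf u_+), \tag{A1}
$$

where $f$ has degree at most two in each unit vector $\mathbf u_\mp$. Such polynomials form a space of dimension $9\times9$, so they correspond one-to-one to Hermitian matrices. We must find all $f$ that are odd under $R$.

Expand $f$ in spherical harmonics of $\mathbf n$. Reflections preserve the order $J$, so each term is odd separately. Since $R$ is unchanged by $\mathbf u_\mp\to-\mathbf u_\mp$, we may also separate the parts even and odd in each $\mathbf u_\mp$. Each piece is the restriction to unit vectors of a polynomial $\Phi(\mathbf r,\mathbf u_-,\mathbf u_+)$. It is harmonic in $\mathbf r$ and homogeneous of degrees $(J,d_-,d_+)$, with $d_\mp\in\{1,2\}$. For $J=0$ it must vanish, so let $J\geq1$.

For real non-collinear $\mathbf u_\mp$, use $\mathbf r\cdot\mathbf u_-$, $\mathbf r\cdot\mathbf u_+$ and $\Delta=\mathbf r\cdot(\mathbf u_-\times\mathbf u_+)$ as coordinates. The reflection reverses only $\Delta$. Hence $\Phi$ is $\Delta$ times a polynomial in $\mathbf r\cdot\mathbf u_\mp$ and $\Delta^2$. On the complex cone $\mathbf r^2=0$, the Gram determinant $\Delta^2$ is a quadratic form in $\mathbf r\cdot\mathbf u_\mp$. On this cone, therefore,

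$$
\Phi=\Delta\sum_{a+b=J-1}h_{ab}(\mathbf u_-,\mathbf u_+)\,(\mathbf r\cdot\mathbf u_-)^a(\mathbf r\cdot\mathbf u_+)^b . \tag{A2}
$$

We claim that the $h_{ab}$ are polynomials. Read modulo $\mathbf r^2$, Eq. (A2) is a finite linear system for these $J$ unknowns, with coefficients polynomial in $\mathbf u_\mp$. It has rank $J$ at every *complex* point with $\mathbf u_-\times\mathbf u_+\ne0$. Indeed, a nontrivial combination of the terms on the right factorizes into nonzero linear forms in $\mathbf r$, and the irreducible quadric $\mathbf r^2$ cannot divide such a product.

The minors of order $J+1$ of the augmented matrix vanish for real $\mathbf u_\mp$, and so vanish identically. By Cramer's rule, each $h_{ab}$ is then a rational function that is regular wherever $\mathbf u_-\times\mathbf u_+\neq0$. The excluded set has dimension four in $\mathbb C^6$, whereas the poles of a non-polynomial rational function fill a set of dimension five. This proves the claim.

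By homogeneity, $h_{ab}$ has degrees $(d_--1-a,\;d_+-1-b)$. It vanishes unless $a,b\le1$, so $J\le3$. A homogeneous harmonic polynomial is fixed by its values on the cone, and the harmonic polynomials belonging to the four cases are

$$
\Delta,\qquad \Delta\,\mathbf r\cdot\mathbf u_-,\qquad \Delta\,\mathbf r\cdot\mathbf u_+,\qquad
\Delta\Big[(\mathbf r\cdot\mathbf u_-)(\mathbf r\cdot\mathbf u_+)-\tfrac15\,\mathbf r^2\,\mathbf u_-\cdot\mathbf u_+\Big]. \tag{A3}
$$

Their coefficients contain 16, 4, 4 and 1 constants. At $\mathbf r=\mathbf n$, the function $f/\Delta$ is thus bilinear in $(1,\mathbf u_-,\mathbf n\cdot\mathbf u_-)$ and $(1,\mathbf u_+,\mathbf n\cdot\mathbf u_+)$. By Eq. (5), the five functions $E_\mp(1,\mathbf u_\mp,\mathbf n\cdot\mathbf u_\mp)$ span the same space as the components of $K_\mp$. Multiplication by $E_-^2E_+^2$ gives Eq. (6).

The argument extends to a pair of particles of any spin $j$. Suppose each has a two-body decay with a massless visible daughter whose angular distribution determines the parent's density matrix. Then $d_\mp\in\{2j-1,2j\}$, and $h_{ab}$ contains $(2j-a)^2(2j-b)^2$ constants for $a,b<2j$. All of them occur, because harmonic projection in $\mathbf r$ preserves both the reflection parity and the degrees in $\mathbf u_\mp$. The null space has dimension

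$$
\Big[\tfrac13\,j(2j+1)(4j+1)\Big]^2=1,\;25,\;196,\dots\qquad(j=\tfrac12,1,\tfrac32,\dots). \tag{A4}
$$

The first value agrees with Ref. [7].

### APPENDIX B: LEPTON WEIGHTS

Let $\mathcal H$ be the space of square-integrable functions $f$ of the type (A1), with measure $d^2n\,d^2u_-d^2u_+$, and let $\Pi$ be the orthogonal projection onto it. By rotational covariance, the norm of $f$ is equivalent to the $L^2$ norm of $\rho$. On $\mathcal H$ define

$$
T=\tfrac12\Pi(1+R)\Pi=\tfrac12(1+\Pi R\Pi). \tag{B1}
$$

Since $\frac12(1+R)$ is an orthogonal projection, $0\le T\le1$, and the kernel of $T$ is the space (6).

The operator $\Pi R\Pi$ is compact. To see this, take an orthonormal basis of the 81 polynomials in $\mathbf u_\mp$. The unit normal $\mathbf w$ of the lepton plane is uniformly distributed. Integrating over $\mathbf u_\mp$ at fixed $\mathbf w$ leaves a bounded $81\times81$ matrix $\mu(\mathbf w)$, which may be taken even in $\mathbf w$. The map $\mathbf w\mapsto\mathbf n'=\mathbf n-2(\mathbf n\cdot\mathbf w)\mathbf w$ is two-to-one, with $d^2n'=2|\mathbf n-\mathbf n'|\,d^2w$. Therefore

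$$
(\Pi R\Pi f)(\mathbf n)=\int\frac{d^2n'}{4\pi|\mathbf n-\mathbf n'|}\;\mu\!\left(\frac{\mathbf n-\mathbf n'}{|\mathbf n-\mathbf n'|}\right)f(\mathbf n'). \tag{B2}
$$

The part with $|\mathbf n-\mathbf n'|>\epsilon$ has a bounded kernel and is compact. The rest has norm $O(\epsilon)$ by Schur's test, which proves compactness.

The eigenvalues of $T$ can thus accumulate only at $\frac12$. Hence $T\ge t_{\min}>0$ on the orthogonal complement of its kernel.

It suffices to treat real $Q$. Write $Q=\langle g,f\rangle$ with $g\in\mathcal H$. If $Q$ is unchanged by (6), then $g$ is orthogonal to the kernel, and

$$
h=\sum_{k\ge0}(1-T)^kg \tag{B3}
$$

converges geometrically, with $Th=g$ and $\|h\|\le\|g\|/t_{\min}$. Set

$$
O=\frac{\pi^2M_W^4}{9B_\ell^2\,E_-^4E_+^4}\;\frac{h+h\circ R}{2}. \tag{B4}
$$

This is symmetric in the two solutions, so it depends only on the lepton momenta. Equations (4) and (A1) give $\int O\,d\sigma=\langle Th,f\rangle=Q$. The bound in Eq. (8) follows because $E_\mp$ lie between $E(1-\beta)/2$ and $E(1+\beta)/2$.

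If instead some variation (6) changes $Q$, add a small multiple of it to $\rho=1$. The result is positive and has the same lepton distribution, so no weight can measure $Q$.

### APPENDIX C: HELICITY AMPLITUDES

The polynomial (3) is obtained by replacing the conjugate $W^-$ and $W^+$ polarization vectors in the Born diagrams [1] by

$$
e_+-\sqrt2\,z\,\gamma(\beta,\mathbf n)-z^2e_-,\qquad e_++\sqrt2\,y\,\gamma(-\beta,\mathbf n)-y^2e_-,
$$

where $e_\pm=(0,\mathbf e_1\pm i\mathbf e_2)/\sqrt2$. Up to an overall phase for each beam helicity,

$$
A^R=\mathcal N\beta g_RA_s^{+},\qquad A^L=\mathcal N\Big[\beta g_LA_s^{-}+\frac{A_\nu}{xD}\Big], \tag{C1}
$$

$$
\begin{aligned}
A_s^{\pm}&=S\big[z^2+y^2-2(2\gamma^2+1)zy\big]+2\gamma(y-z)\big[C\mp1+(C\pm1)zy\big],\\
A_\nu&=\big[1+C+\kappa S(y-z)-\kappa^2(1-C)zy\big]\Big[S\Big(1+\frac{zy}{\kappa^2}\Big)-\frac{C-\beta}{\kappa}(y-z)\Big].
\end{aligned} \tag{C2}
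$$

Here $\kappa=\gamma(1+\beta)$, $g_R=m_Z^2/(s-m_Z^2)$ and $g_L=g_R-(1+g_R)/2x$. One reads off Eq. (11), together with

$$
\mathcal M^L_{\mp\pm}=\pm\frac{\mathcal NS(1\pm C)}{xD},\qquad
\mathcal M^L_{00}=\mathcal NS\Big[\beta g_L(2\gamma^2+1)+\frac1{x\beta}\Big(\gamma^2-\frac1{\gamma^2D}\Big)\Big]. \tag{C3}
$$

In terms of

$$
I=\frac34\int_{-1}^1dC\,\frac{S^2}{D}=\frac{3}{16\beta^3}\Big[2\beta(1+\beta^2)-(1-\beta^2)^2\ln\frac{1+\beta}{1-\beta}\Big],
$$

the $p$-wave coefficients are

$$
a_R=\mathcal N\beta g_R(2\gamma^2+1),\qquad
a_L=\Big(1-\frac1{2x}\Big)a_R+\mathcal N\,\frac{2-\beta^2-2I/\gamma^2}{2x\beta}. \tag{C4}
$$

To derive Eq. (15), let $\alpha$, $\eta$ and $\xi$ be the real coefficients of $y-z$, $z^2+y^2$ and $zy(y-z)$ in $A^\sigma$. After the replacement (12), only $\mathcal M_{00}$ is complex. The part of $|A|^2$ that is odd under $\phi_\mp\to-\phi_\mp$ is $4\,\mathrm{Im}\mathcal M_{00}\,\mathrm{Im}(zy\bar A_0)$, where $A_0$ is the Born polynomial. The weight is

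$$
\begin{aligned}
\tau={}&C\sin\theta_-\sin\theta_+\sin(\phi_+-\phi_-)\\
&+\gamma S\big[(\beta+\cos\theta_-)\sin\theta_+\sin\phi_++(\beta+\cos\theta_+)\sin\theta_-\sin\phi_-\big].
\end{aligned}
$$

Averaging over both azimuths gives

$$
\big\langle\tau X_-^2X_+^2|A^\sigma|^2\big\rangle=\tfrac14\,\mathrm{Im}\mathcal M^\sigma_{00}\,F_\sigma\,\sin^2\theta_-\sin^2\theta_+(\cos\theta_+-\cos\theta_-), \tag{C5}
$$

with $F_\sigma=C\eta+\frac12\gamma S[(1-\beta)\alpha+(1+\beta)\xi]$. From Eq. (C2),

$$
\begin{aligned}
F_R&=\mathcal NS\,\beta g_R\big[C+2\gamma^2(C+\beta)\big],\\
F_L&=\mathcal NS\Big\{\beta g_L\big[C+2\gamma^2(C-\beta)\big]+\frac{S^2-2\gamma^2(C-\beta)^2}{xD}\Big\}.
\end{aligned}
$$

Inserting $\mathrm{Im}\mathcal M^\sigma_{00}=a_\sigma S\,\mathrm{Im}\,\Omega$ and integrating over $\mathbf n$ yields Eq. (15), with $b_\sigma=\frac34\int_{-1}^1dC\,S\,F_\sigma$:

$$
b_R=2\mathcal N\beta^2\gamma^2g_R,\qquad
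b_L=\Big(\frac1{2x}-1\Big)b_R+\mathcal N\,\frac{(1-\beta^2)\,[3-(3-\beta^2)I]}{4x\beta^2}. \tag{C6}
$$
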